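\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\bC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A dichotomy for linear operators]{Every operator is locally scalar or reproduces the Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a linear operator on functions on $[0,1]$ which sends dominated convergence to convergence in measure. Let $T_n$ be its block diagonal part with respect to the $n$-th dyadic partition. We prove that exactly one of two things happens. Either $T_n$ converges to a multiplication operator, or the operators $T_n$ reproduce, after a normalization, the joint distribution of any bounded mean zero function and its conjugate. In the second case the Calder\'on operator is a distributional lower bound for $T$. We deduce a sharp lower bound for $L_p$-norms of operators and the necessity of the UMD property for all operators of the second kind. We also show that the identity of a separable symmetric space is a finite sum of narrow operators only if the space has an unconditional basis. This answers a question of Popov, Semenov and Vatsek.
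\end{abstract}

\maketitle

\section{Introduction}

Recall that the Calder\'on operator is given by
\[
(Sx)(t)=\frac1t\int_0^tx(s)\,ds+\int_t^1\frac{x(s)}s\,ds=\int_0^1\frac{x(s)}{\max\{t,s\}}\,ds,\quad x\in L_1=L_1(0,1).
\]
Let $\mu(x)$ be the decreasing rearrangement of $|x|$. The Hilbert transform, the Haar martingale transforms and many other classical operators satisfy
\begin{equation}\label{upper}
\mu(Tx)\le C\,S\mu(x),\quad x\in L_1.
\end{equation}
For the Hilbert transform this estimate has a converse, which goes back to Boyd \cite{Boyd} (see also \cite[Chapter 3]{BSh}). Astashkin, Huang, Pliev, Sukochev and Zanin \cite{AHPSZ} proved a converse for the martingale transform which retains every second generation of the Haar system. They used it to find the optimal symmetric range of this transform, and to write the identity as a sum of two narrow operators with values in that range.

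Lower bounds of this kind have been obtained from the form of the operator. We refer to \cite{STZ} for the multiple Hilbert transform and to \cite{Rutsky} for nondegenerate Calder\'on--Zygmund operators on lattices. The situation is similar for the necessity of the UMD property. Bourgain \cite{Bourgain} proved it for the Hilbert transform, and \cite{GMS,CH,Yar} extend it to classes of homogeneous Fourier multipliers. The problem behind these results is the following.
\begin{quote}
\begin{center}
\emph{Which operators are at least as singular as the Hilbert transform?}
\end{center}
\end{quote}
We solve the local form of this problem with no assumption on a kernel, a symbol or a basis.

Here is the setting. Scalars are real, $m$ is Lebesgue measure, and $L_0$ is the space of measurable functions on $(0,1)$ with the topology of convergence in measure. Let $E\subset L_1$ be a symmetric quasi-Banach function space. A linear map $T:E\to L_0$ is \emph{order continuous} if $Tf_j\to0$ in measure whenever $f_j\to0$ a.e.\ and $|f_j|\le g$ for some $g\in E$. All continuous operators on a separable $E$ have this property, and so do their restrictions to smaller spaces. Let $\cD_n$ be the set of dyadic intervals of length $2^{-n}$, and put
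\[
T_nf=\sum_{J\in\cD_n}\chi_J\,T(\chi_Jf).
\]

\begin{definition}
The operator $T$ is \emph{locally scalar} if there is $d\in L_0$ such that $T_nv_n-dv_n\to0$ in measure for every sequence with $|v_n|\le1$. The function $d=d(T)=\lim_nT_n1$ is the \emph{diagonal} of $T$.
\end{definition}

The passage from $T$ to $T_n$ is the diagonal process of Kadison and Singer \cite{KS}. Every bounded operator on $L_1$ is locally scalar, as one sees from Kalton's representation by random measures \cite{Kalton}. The transform of \cite{AHPSZ} is not, since it alternately fixes and annihilates the Rademacher functions.

We write $\sigma_sx(t)=x(t/s)\chi_{[0,1]}(t/s)$. For $h$ on $\bT=\mathbb R/\mathbb Z$, the conjugate function is $\tilde h(\theta)=\mathrm{p.v.}\int_\bT h(s)\cot\pi(\theta-s)\,ds$. Distributions \emph{on a set $A$} refer to the measure $m/m(A)$ on $A$.

\begin{theorem}\label{main}
Let $E\subset L_1$ be a symmetric quasi-Banach function space and let $T:E\to L_0$ be order continuous. The following are equivalent.
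\begin{enumerate}[{\rm (i)}]
\item $T$ is not locally scalar.
\item There are a set $B$ of positive measure and bounded measurable functions $a,b$ on $B$, with $\inf b>0$, having the following property. For every $A\subset B$ with $m(A)>0$ and every $h\in L_\infty(\bT)$ of mean zero, there are functions $f_n$ supported in $A$, each distributed on $A$ as $h$, such that
\[
\Big(f_n,\ \frac{T_nf_n-af_n}{b}\Big)\longrightarrow(h,\tilde h)\quad\text{in distribution on }A.
\]
\item There are a set $B$ of positive measure and $c>0$ having the following property. For every $A\subset B$ with $m(A)>0$ and every $x\in E$, there is $f\in E$ supported in $A$ such that
\[
\mu(f)\le\sigma_{m(A)}\mu(x)\quad\text{and}\quad\mu(\chi_ATf)\ge c\,\sigma_{c\,m(A)}S\mu(x).
\]
\end{enumerate}
\end{theorem}

Condition (iii) does not mention the dyadic intervals. So the notion of a locally scalar operator is invariant under isomorphisms of the measure space, and the theorem applies on any atomless standard probability space. Up to constants and a rearrangement of $f$, the main estimate of \cite{AHPSZ} is the case of one particular operator.

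Condition (ii) says that the Hilbert transform is the smallest operator which is not locally scalar. This has an exact quantitative form. Let $M_d$ denote multiplication by $d$. For $T$ bounded on $L_2$, set
\begin{equation}\label{rho}
\rho_r(T)=\inf_{d\in L_\infty}\lim_{n\to\infty}\|T_n-M_d\|_{L_\infty\to L_r},\quad r=1,2.
\end{equation}

\begin{theorem}\label{sharp}
Let $2<p<\infty$. Every operator $T$ bounded on $L_2$ and on $L_p$ satisfies
\[
\|T\|_{L_p\to L_p}\ge\cot\Big(\frac\pi{2p}\Big)\,\rho_2(T).
\]
Equality holds for the operator $h\mapsto\tilde h$.
\end{theorem}

The proof of Theorem \ref{main} also gives Bourgain's theorem for all operators satisfying (i).

\begin{theorem}\label{umd}
Let $1<p<\infty$ and let $T$ be a bounded operator on $L_p$ which is not locally scalar. If $X$ is a Banach space and $T\otimes\id_X$ is bounded on $L_p(X)$, then $X$ is a UMD space.
\end{theorem}

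Condition (i) is easy to test. In Section \ref{examples} we show that a Fourier multiplier satisfies it exactly when its symbol is not almost convergent. We also show that every complete orthonormal system has a coordinate projection which satisfies it.

Our last application concerns narrow operators. A bounded operator $T:E\to F$ is \emph{narrow} if for every measurable $A$ and every $\delta>0$ there is $v$ with $|v|=\chi_A$ and $\|Tv\|_F<\delta$. On a separable symmetric space with an unconditional basis, the identity is a sum of two narrow operators (see \cite{PR}). Popov, Semenov and Vatsek \cite{PSV} asked whether the converse is true, and the question is recorded as open in \cite[Section 4.4]{AHPSZ}. The answer is positive, for any number of summands.

\begin{corollary}\label{narrow}
Let $E\subset F$ be symmetric quasi-Banach function spaces, where $E$ is separable and $E\subset L_1$. The following are equivalent.
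\begin{enumerate}
\item $S$ is bounded from $E$ into $F$.
\item The inclusion $E\to F$ is a sum of two narrow operators.
\item The inclusion lies in the norm closed linear span of the narrow operators from $E$ into $F$.
\item Some bounded operator from $E$ into $F$ is not locally scalar.
\end{enumerate}
If $E$ is a separable symmetric Banach space without an unconditional basis, then $\|\id-N\|\ge1$ for every finite sum $N$ of narrow operators on $E$.
\end{corollary}

The proof of Theorem \ref{main} has three steps. First, an energy argument produces oscillating signs on which $T$ acts locally, but not as a scalar. Second, we use these signs and their images as the increments of a planar random walk. Third, a choice of signs controls the part $T-T_n$. Two ideas in the second step are classical. Building martingales from oscillations on widely separated scales is the method of \cite{Bourgain,GMS}. Representing $(h,\tilde h)$ by stopped planar Brownian motion rests on L\'evy's conformal invariance and is used in \cite{Davis}.

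\section{Preliminaries}

\subsection{Symmetric spaces and the Calder\'on operator}
We use the terminology of \cite{AHPSZ,BSh,LT}. A nonzero symmetric quasi-Banach function space on $(0,1)$ contains $L_\infty$ and embeds continuously into $L_0$. The dilations $\sigma_s$ are bounded on it. If it is separable, its quasi-norm is order continuous.

Let $0\le x\in L_1$. The kernel $1/\max\{t,s\}$ shows that $Sx(t)$ decreases, that $tSx(t)$ increases, and that $Sx(1)=\|x\|_1$. By the Hardy--Littlewood inequality, $\mu(Sx)\le S\mu(x)$ for every $x\in L_1$.

Convergence in measure is described by the subadditive functional $\|f\|_0=\int_0^1\min\{|f|,1\}\,dm$. A \emph{sign} is a function $v$ with $|v|=1$ on $(0,1)$.

\subsection{Block diagonal parts}
A \emph{random sign of level $n$} is a function $\eps=\sum_{J\in\cD_n}\eps_J\chi_J$, where the $\eps_J=\pm1$ are independent and symmetric. We have
\begin{equation}\label{average}
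T_nf=\bE\,[\eps\,T(\eps f)].
\end{equation}
Hence $\|T_n\|\le\|T\|$ for operators between Banach function lattices, and also on $L_p(X)$. Since $(T_n)_l=T_l$ for $l\ge n$, the norms in \eqref{rho} decrease with $n$.

For $t\in J\in\cD_n$ we have
\begin{equation}\label{split}
T(\eps f)(t)=\eps_J\,T_nf(t)+\sum_{K\in\cD_n,\,K\ne J}\eps_K\,T(f\chi_K)(t).
\end{equation}
The last sum does not depend on $\eps_J$. So $|T(\eps f)(t)|\ge|T_nf(t)|$ with probability at least $\frac12$, and therefore
\begin{equation}\label{sym}
\|T_nf\|_0\le2\sup_{|v|\le|f|}\|Tv\|_0.
\end{equation}

\subsection{Reduction to $L_2$}
We need three standard results.
\begin{enumerate}[(a)]
\item (Maurey \cite{Maurey}; see also \cite[Section 4.1]{Bich}.) Every continuous linear map $T:L_\infty\to L_0$ has the form $Tf=g\cdot Vf$, where $g\in L_0$ and $V:L_\infty\to L_2$ is bounded.
\item (Grothendieck; see \cite{Pisier}.) For each bounded $V:L_\infty\to L_2$ there is a positive functional $\Psi$ on $L_\infty$ with $\|Vf\|_2^2\le\Psi(f^2)$.
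\item (Yosida--Hewitt \cite{YH}.) Such a $\Psi$ is a sum of two functionals. The first has an integrable density. The second vanishes on $L_\infty(\Omega)$ for sets $\Omega$ of measure arbitrarily close to $1$.
\end{enumerate}

\begin{lemma}\label{reduction}
Suppose that $T:L_\infty\to L_0$ is order continuous and not locally scalar. Then there is a set $\Omega$ such that $T^\Omega=M_{\chi_\Omega}TM_{\chi_\Omega}$ extends to a bounded operator on $L_2$ and $\rho_1(T^\Omega)>0$.
\end{lemma}

\begin{proof}
Shrink the sets in (c) so that $g$ and the density are bounded on them. This gives sets $\Omega_j$ with $m(\Omega_j)\to1$ for which $T^{\Omega_j}$ is $L_2$-bounded. Suppose that $\rho_1(T^{\Omega_j})=0$ for all $j$. Choose $d_j\in L_\infty$ with $\lim_n\|T_n^{\Omega_j}-M_{d_j}\|_{L_\infty\to L_1}\le1/j$. We have
\[
T_nv-T_n^{\Omega_j}v=\chi_{\Omega_j^c}T_n(\chi_{\Omega_j}v)+T_n(\chi_{\Omega_j^c}v).
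\]
So \eqref{sym} gives
\[
\limsup_n\sup_{|v|\le1}\|T_nv-d_jv\|_0\le\eta_j:=\frac1j+m(\Omega_j^c)+2\sup_{|v|\le\chi_{\Omega_j^c}}\|Tv\|_0.
\]
Order continuity implies $\eta_j\to0$. Taking $v=1$, we get $\|d_i-d_j\|_0\le\eta_i+\eta_j$. Thus $d_j$ converges in measure to some $d$, and $T$ is locally scalar with diagonal $d$. This is a contradiction.
\end{proof}

\subsection{Young measures}
Every sequence $(\xi_j)$ bounded in $L_2((0,1);\mathbb R^2)$ has a subsequence which generates a measurable family $(\nu_t)$ of probability measures on $\mathbb R^2$ (see \cite[Chapter 6]{Pedregal}). This means that
\begin{equation}\label{young}
\int_0^1\psi(t,\xi_j(t))\,dt\longrightarrow\int_0^1\!\!\int\psi(t,\xi)\,d\nu_t(\xi)\,dt
\end{equation}
whenever $\psi$ is measurable in $t$, continuous in $\xi$, and the functions $\psi(\cdot,\xi_j)$ are uniformly integrable. For $\psi\ge0$ without uniform integrability, the right side is at most the lower limit of the left side.

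\section{Proof of Theorem \ref{main}}

\subsection{Oscillations on which the operator acts locally}
In this subsection $T$ is an operator on $L_2$ with $\|T\|\le1$, and $r\in\{1,2\}$ is fixed.

\begin{proposition}\label{osc}
There are signs $u_j$, functions $w_j$ and numbers $\delta_n\to0$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item $w_j=T_{k_j}u_j$ for some $k_j\to\infty$, and $u_j\to0$, $w_j\to0$ weakly in $L_2$.
\item For all $n$ and all $\varphi\in L_\infty$,
\[
\limsup_j\|T_n(\varphi u_j)-\varphi w_j\|_1\le\delta_n\|\varphi\|_\infty.
\]
\item $\liminf_j\|w_j-au_j\|_r\ge\rho_r(T)$ for every measurable $a$ with $|a|\le1$.
\end{enumerate}
\end{proposition}

The main point is that $\delta_n$ does not depend on $\varphi$. This will allow $\varphi$ to depend on earlier oscillations. We begin with two lemmas. Let $\cC_j$ be the set of functions $d$ with $|d|\le1$ which are constant on each interval of $\cD_j$.

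\begin{lemma}\label{minimax}
For each $j\ge1$ and all sufficiently large $l$ there is a sign $v$ such that
\[
\|T_lv-dv\|_r^r\ge\rho_r(T)^r-3/j\quad\text{for all }d\in\cC_j.
\]
\end{lemma}

\begin{proof}
Put $\Phi(v,d)=\|T_lv-dv\|_r^r$. On the compact convex set $\cC_j$, the function $\Phi(v,\cdot)$ is convex and $4$-Lipschitz for the supremum norm. For each $d$, the supremum of $\Phi(v,d)$ over all signs is $\|T_l-M_d\|^r_{L_\infty\to L_r}\ge\rho_r(T)^r$. By the minimax theorem there are finitely many signs $v^i$ and convex weights $\theta_i$ such that
\[
\sum_i\theta_i\Phi(v^i,d)\ge\rho_r(T)^r-1/j,\quad d\in\cC_j.
\]
Independently on each $I\in\cD_l$, let $v$ equal $v^i$ with probability $\theta_i$. Then
\[
\Phi(v,d)=\sum_{I\in\cD_l}\|\chi_I(T-M_d)(v\chi_I)\|_r^r
\]
is a sum of $2^l$ independent variables with values in $[0,4\cdot2^{-l}]$. Its mean is $\sum_i\theta_i\Phi(v^i,d)$ and its variance is at most $16\cdot2^{-l}$. Fix a finite $1/(4j)$-net in $\cC_j$, independent of $l$. For large $l$, Chebyshev's inequality gives a realization of $v$ for which $\Phi(v,d)$ is within $1/j$ of its mean at every point of the net. This $v$ has the required property.
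\end{proof}

\begin{lemma}\label{conc}
Let $R$ be bounded on $L_2$, let $|v|\le1$ and $\|z\|_2\le1$, and let $\eps$ be a random sign of level $l$. Then
\[
\bE|\langle R(\eps v),z\rangle|^2\le2^{-l}\|R\|^2,\qquad
\bE|\langle R(\eps v),\eps z\rangle-\langle R_lv,z\rangle|^2\le2^{1-l}\|R\|^2.
\]
\end{lemma}

\begin{proof}
For $g\in L_2$ we have $\sum_{I\in\cD_l}\langle v\chi_I,R^*g\rangle^2\le2^{-l}\|R\|^2\|g\|_2^2$. The choice $g=z$ gives the first bound. Put $c_{IJ}=\langle R(v\chi_I),z\chi_J\rangle$. Taking $g=z\chi_J$ and summing over $J$, we get $\sum_{I,J}c_{IJ}^2\le2^{-l}\|R\|^2$. The second expectation equals $\bE|\sum_{I\ne J}\eps_I\eps_Jc_{IJ}|^2$, which is at most $2\sum_{I,J}c_{IJ}^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{osc}]
Take strictly increasing levels $l_j$ and signs $v_j$ from Lemma \ref{minimax}. For $I\in\cD_{l_j}$ and $n\le l_j$, let $I^{(n)}$ be the interval of $\cD_n$ containing $I$. Define the energies
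\[
e_j(n)=\sum_{I\in\cD_{l_j}}\|\chi_{I^{(n)}}T(v_j\chi_I)\|_2^2.
\]
They lie in $[0,1]$ and decrease with $n$. After passing to a subsequence, $e_j(n)\to e(n)$ for each $n$, and $e(n)$ decreases to a limit $e$. Choose $k_j\le l_j$ tending to infinity so slowly that $e_j(k_j)\to e$. Let $\eps_j$ be a random sign of level $l_j$, and set
\[
u_j=\eps_jv_j,\qquad w_j=T_{k_j}u_j,\qquad\delta_n=(e(n)-e)^{1/2}.
\]
Let $\cC$ be the countable set of functions in $\bigcup_j\cC_j$ with rational values. Since $\sum_j2^{-l_j}<\infty$, the deviations in each application of Lemma \ref{conc} below tend to zero almost surely. There are only countably many applications, so one realization serves for all of them.

For (a), use the first bound of Lemma \ref{conc} with $z\in\cC$ and with $R=\id$ or $R=T_{k_j}$.

For (b), fix $n$ and $\varphi\in\cC$. For large $j$, the operator $M_\varphi$ commutes with $T_{k_j}$. Hence
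\[
T_n(\varphi u_j)-\varphi w_j=Q_ju_j,\quad\text{where }Q_j=(T_n-T_{k_j})M_\varphi.
\]
Moreover, $\varphi$ is constant on each $I\in\cD_{l_j}$, so
\[
\langle(Q_j^*Q_j)_{l_j}v_j,v_j\rangle=\sum_{I\in\cD_{l_j}}\|Q_j(v_j\chi_I)\|_2^2\le e_j(n)-e_j(k_j).
\]
The second bound of Lemma \ref{conc}, with $R=Q_j^*Q_j$ and $z=v_j$, gives $\limsup_j\|Q_ju_j\|_2\le\delta_n$. Replacing $\varphi$ by $\varphi'$ changes $T_n(\varphi u_j)-\varphi w_j$ by at most $2\|\varphi-\varphi'\|_2$ in $L_1$. So (b) extends by density to all $\varphi$ with $|\varphi|\le1$.

For (c), fix $a\in\cC$. Choose $z_j$ in the unit ball of the dual of $L_r$ with
\[
\langle T_{l_j}v_j-av_j,z_j\rangle=\|T_{l_j}v_j-av_j\|_r.
\]
Then $\|z_j\|_2\le1$. Lemma \ref{conc} with $R=T_{k_j}-M_a$ yields
\[
\|w_j-au_j\|_r\ge\langle R(\eps_jv_j),\eps_jz_j\rangle=\|T_{l_j}v_j-av_j\|_r+o(1).
\]
The choice of $v_j$ gives (c) for $a\in\cC$, and density gives it in general.
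\end{proof}

Pass to a subsequence for which $(u_j,w_j)$ generates a Young measure $(\nu_t)$, and denote the coordinates in $\mathbb R^2$ by $(u,w)$. For a dyadic interval $I$ and large $j$, we have $\|\chi_Iw_j\|_2^2=\|T_{k_j}(\chi_Iu_j)\|_2^2\le m(I)$. Together with (a), this shows that for almost every $t$ the measure $\nu_t$ has mean zero, is concentrated on $\{|u|=1\}$, and satisfies $\int w^2\,d\nu_t\le1$. Define
\begin{equation}\label{ab}
a(t)=\int uw\,d\nu_t,\qquad b(t)=\Big(\int(w-a(t)u)^2\,d\nu_t\Big)^{1/2}.
\end{equation}
Then $a^2+b^2\le1$. By (c) and \eqref{young},
\begin{equation}\label{blower}
\|b\|_r\ge\rho_r(T)
\end{equation}
holds if $r=1$. It also holds if $r=2$ and $T$ is bounded on some $L_p$ with $p>2$, because the functions $w_j^2$ are then uniformly integrable.

\subsection{Reproducing the conjugate function}\label{walks}
We keep the above notation. Let $b_0>0$ be such that $B=\{b\ge b_0\}$ has positive measure, and fix $A\subset B$ with $m(A)>0$. Put
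\[
U_nf=\frac{\chi_B}{b}\,(T_nf-af).
\]
The operators $U_n$ are uniformly bounded on $L_2$.

\begin{proposition}\label{conj}
For every $h\in L_\infty(\bT)$ of mean zero there are functions $f_n$ supported in $A$, each distributed on $A$ as $h$, such that $(f_n,U_nf_n)\to(h,\tilde h)$ in distribution on $A$.
\end{proposition}

We first transfer martingales from a model space. On $B$, consider the complex functions
\[
\xi_j=u_j+i\,\frac{w_j-au_j}b.
\]
They generate the Young measure $\nu'_t$, which is the image of $\nu_t$ under the map $(u,w)\mapsto u+i(w-a(t)u)/b(t)$. Let $t$ be uniformly distributed on $A$. Given $t$, let $\zeta_1,\zeta_2,\dots$ be independent with law $\nu'_t$. By \eqref{ab},
\begin{equation}\label{iso}
|\re\zeta_k|=1,\qquad\bE(\zeta_k\mid t)=0,\qquad\bE(\zeta_k^2\mid t)=0,\qquad\bE(|\zeta_k|^2\mid t)=2.
\end{equation}
Martingales below refer to the filtration generated by $t,\zeta_1,\dots,\zeta_k$.

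Let $X$ be a finite-dimensional normed space, so that $U_n$ acts coordinatewise on $X$-valued functions. Call a pair $(\Xi,\Upsilon)$ of $X$-valued random variables \emph{attainable} if there are $f_n\in L_\infty(X)$ supported in $A$ such that
\begin{itemize}
\item the sequence $(f_n)$ is bounded in $L_p(X)$ for every $p<\infty$;
\item $(f_n,U_nf_n)\to(\Xi,\Upsilon)$ in distribution on $A$.
\end{itemize}
In this case all moments of $\|f_n\|_X$ on $A$ converge to those of $\|\Xi\|_X$. A diagonal argument therefore gives the following \emph{closure property}. A limit in distribution of attainable pairs is attainable, provided that their first components are bounded in every $L_p$, $p<\infty$.

\begin{lemma}\label{transfer}
Let $\varphi_k=\varphi_k(\zeta_1,\dots,\zeta_{k-1})$, $1\le k\le N$, be bounded Borel functions with values in $X$. Then the pair
\[
\Big(\sum_{k=1}^N\varphi_k\re\zeta_k,\ \sum_{k=1}^N\varphi_k\im\zeta_k\Big)
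\]
is attainable.
\end{lemma}

\begin{proof}
By the closure property we may assume that the $\varphi_k$ are continuous. For indices $j_1,\dots,j_N$, put $\Phi_k=\chi_A\varphi_k(\xi_{j_1},\dots,\xi_{j_{k-1}})$ and $f=\sum_k\Phi_ku_{j_k}$. These functions $f$ are uniformly bounded. For fixed $j_1,\dots,j_{k-1}$, Proposition \ref{osc}(b) gives
\begin{equation}\label{err}
\limsup_{j_k\to\infty}\|U_n(\Phi_ku_{j_k})-\Phi_k\im\xi_{j_k}\|_{L_1(X)}\le C\delta_n.
\end{equation}
Here $C$ depends only on $b_0$, $X$ and $\sup\|\varphi_k\|_X$.

For every bounded continuous $\psi$ on $\bC^N$, we have
\begin{equation}\label{iterated}
\lim_{j_1\to\infty}\cdots\lim_{j_N\to\infty}\frac1{m(A)}\int_A\psi(\xi_{j_1},\dots,\xi_{j_N})\,dm=\bE\psi(\zeta_1,\dots,\zeta_N).
\end{equation}
This follows by applying \eqref{young} $N$ times. Indeed, integrating the last variable against $\nu'_t$ leaves a bounded integrand which is measurable in $t$ and continuous in the other variables.

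Fix a sequence of functions $\psi$ which determines convergence in distribution on $\bC^N$. Given $n$, choose $j_1$, then $j_2$, and so on, so large that two conditions hold. The norms in \eqref{err} are at most $C\delta_n+1/n$. For the first $n$ functions $\psi$, the average in \eqref{iterated} is within $1/n$ of its limit. Let $f_n$ be the resulting function $f$.

As $n\to\infty$, the vector $(\xi_{j_1},\dots,\xi_{j_N})$ tends in distribution on $A$ to $(\zeta_1,\dots,\zeta_N)$, and $U_nf_n-\sum_k\Phi_k\im\xi_{j_k}\to0$ in $L_1(X)$. The assertion follows.
\end{proof}

\begin{lemma}\label{poly}
Let $F$ be a complex polynomial with $F(0)=0$, and let $Z$ be uniformly distributed on the unit circle. Then $(\re F(Z),\im F(Z))$ is attainable.
\end{lemma}

\begin{proof}
Choose a Borel function $\omega$ on $\bC$ with $|\omega|=1$ and $F'\omega=|F'|$. Fix $L>0$ and put $s=(L/N)^{1/2}$. Define a walk by
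\[
Z_0=0,\qquad\Delta_k:=Z_k-Z_{k-1}=s\,\chi_{\{|Z_{k-1}|<1\}}\,\omega(Z_{k-1})\,\zeta_k,\quad1\le k\le N.
\]
Then $F'(Z_{k-1})\Delta_k=\varphi_k\zeta_k$, where the coefficients $\varphi_k=s\chi_{\{|Z_{k-1}|<1\}}|F'(Z_{k-1})|$ are real. By Lemma \ref{transfer}, the real and imaginary parts of
\[
W_N=\sum_{k=1}^NF'(Z_{k-1})\Delta_k
\]
form an attainable pair. The martingale increments of $\re W_N$ are bounded by $Cs$, and $Ns^2=L$. By Azuma's inequality, $\re W_N$ is bounded in every $L_p$, uniformly in $N$.

\emph{Step 1: the walk stops near the circle.} For every $M$,
\[
\bE\max_k s^2|\zeta_k|^2\le s^2M^2+L\,\bE|\zeta_1|^2\chi_{\{|\zeta_1|>M\}}.
\]
So the left side tends to zero as $N\to\infty$. Since $|Z_N|\le1+s\max_k|\zeta_k|$, a subsequence of $(Z_N)$ converges in distribution to a variable $Z^{L}$ with $|Z^L|\le1$, and $\limsup_N\bE|Z_N|^2\le1$. On the other hand, \eqref{iso} gives
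\[
\bE|Z_N|^2=2s^2\sum_{k=1}^N\bP(|Z_{k-1}|<1)\ge2L\,\bP(|Z_N|<1).
\]
Hence $\bP(|Z^L|<1)\le1/(2L)$.

\emph{Step 2: a discrete It\^o formula.} Let $G$ be a complex polynomial. Let $G_0$ be a smooth compactly supported function equal to $G$ near the closed unit disc. We claim that, as $N\to\infty$,
\begin{equation}\label{ito}
\bE\Big|G_0(Z_N)-G(0)-\sum_{k=1}^NG'(Z_{k-1})\Delta_k\Big|\longrightarrow0.
\end{equation}
By Taylor's formula, the expression inside the modulus equals
\[
s^2\sum_k\theta_k\zeta_k^2+\sum_kR_k,
\]
where the $\theta_k$ are predictable, $|\theta_k|\le C$, and $|R_k|\le C\min\{s^2|\zeta_k|^2,s^3|\zeta_k|^3\}$. Dominated convergence gives
\[
\sum_k\bE|R_k|\le CL\,\bE\min\{|\zeta_1|^2,s|\zeta_1|^3\}\to0.
\]
Split $\zeta_k^2$ according to whether $|\zeta_k|\le M$, and centre both parts conditionally on $t$. By \eqref{iso}, the centred parts still add up to $\zeta_k^2$. The bounded parts contribute a martingale with $L_2$-norm at most $2CM^2L/\sqrt N$. The other parts contribute at most $2CL\,\bE|\zeta_1|^2\chi_{\{|\zeta_1|>M\}}$ in $L_1$. Letting $N\to\infty$ and then $M\to\infty$ proves \eqref{ito}.

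\emph{Step 3: passage to the limit.} With $G=F$, formula \eqref{ito} shows that $W_N\to F(Z^L)$ in distribution along the subsequence. Thus $(\re F(Z^L),\im F(Z^L))$ is attainable. With $G(z)=z^q$, it shows that $\bE(Z^L)^q=0$ for all $q\ge1$. By Step 1, every limit law of $Z^L$ as $L\to\infty$ lives on the circle. Its nonconstant Fourier coefficients vanish, so it is uniform. The closure property finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conj}]
Lemma \ref{poly} says that $(h,\tilde h)$ is attainable for each real trigonometric polynomial $h$ of mean zero. Fej\'er means and the closure property extend this to all bounded $h$ of mean zero. Let $f_n$ be the corresponding functions. They tend to $h$ in distribution on $A$ and are bounded in $L_4$. Monotone rearrangement therefore gives $f_n'$, supported in $A$ and distributed there exactly as $h$, with $\|f_n-f_n'\|_2\to0$. Then $\|U_nf_n-U_nf'_n\|_2\to0$, and the functions $f_n'$ are as required.
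\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm (i)}$\Rightarrow${\rm (ii)}]
Take $\Omega$ from Lemma \ref{reduction}. Multiplying $T$ by a constant, assume that $\|T^\Omega\|_{L_2\to L_2}\le1$. Apply the preceding construction to $T^\Omega$ with $r=1$. By \eqref{blower}, some set $B=\{b\ge b_0\}$ with $b_0>0$ has positive measure. The functions $w_j$ vanish outside $\Omega$, so $B\subset\Omega$ up to a null set. Hence $T_nf=T_n^\Omega f$ on $B$ for every bounded $f$ supported in $B$. Now use Proposition \ref{conj}.
\end{proof}

\subsection{The lower estimate by the Calder\'on operator}
Assume (ii), and put $b_0=\inf b$. We first treat the operators $T_n$ and finitely many points of the rearrangement.

\begin{lemma}\label{finite}
Let $A\subset B$ have positive measure, let $0\ne y=\mu(y)\in L_\infty$, and let $\Theta\subset(0,1]$ be finite. For all large $n$ there is $f_n$ supported in $A$ such that $\mu(f_n)=\sigma_{m(A)/2}\,y$ and
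\[
m\{t\in A:\ |T_nf_n(t)|\ge\tfrac18b_0Sy(\tau)\}\ge\tfrac15\tau\,m(A),\quad\tau\in\Theta.
\]
\end{lemma}

\begin{proof}
For $0<s<\frac14$, let $h(s)=y(4s)$ and $h(s+\frac12)=-y(4s)$. Let $h=0$ elsewhere on $\bT$. Then $h$ has mean zero and $\mu(h)=\sigma_{1/2}y$. For $0<\tau<1$ we have $h(-\tau/4)=0$ and
\[
|\tilde h(-\tau/4)|=\int_0^{1/4}\frac{2y(4s)}{\sin2\pi(\tau/4+s)}\,ds\ge\frac1\pi\int_0^1\frac{y(s)}{\tau+s}\,ds\ge\frac{Sy(\tau)}{2\pi}.
\]
Fix $\tau\in\Theta$ and $\delta>0$. Since $Sy$ decreases, the pair $(h,\tilde h)$ lies in the open set
\[
O=\{(\alpha,\beta):\ |\alpha|<\delta,\ |\beta|>Sy(\tau)/7\}
\]
with probability at least $\tau/4$. For large $n$, the pair in (ii) therefore lies in $O$ on a subset of $A$ of measure at least $\tau m(A)/5$. On this subset $|T_nf_n|\ge b_0Sy(\tau)/7-\|a\|_\infty\delta$. It remains to take $\delta$ small.
\end{proof}

The next lemma allows us to replace $T_n$ by $T$ on many sets at once.

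\begin{lemma}\label{signs}
Let $f\in L_\infty$, $z\in L_0$ and $m(G)>0$. If $\eps$ is a random sign of level $n$, then
\[
\bP\Big(m\{t\in G:\ |T(\eps f)(t)+z(t)|\ge|T_nf(t)|\}<\tfrac14m(G)\Big)\le\frac{8\cdot2^{-n/2}}{m(G)^2}.
\]
\end{lemma}

\begin{proof}
Use the convention $\sgn0=1$. For $t\in J\in\cD_n$, put
\[
s(t)=\sgn(T_nf(t))\cdot\sgn\Big(z(t)+\sum_{K\ne J}\eps_KT(f\chi_K)(t)\Big).
\]
By \eqref{split}, the desired inequality holds at $t$ whenever $\eps_Js(t)=1$. The set of such $t\in G$ has measure $\frac12(m(G)+Y)$, where
\[
Y=\sum_J\eps_Js_J,\qquad s_J=\int_{G\cap J}s(t)\,dt.
\]
By Chebyshev's inequality, it suffices to show that $\bE Y^2\le2\cdot2^{-n/2}$.

For a function $g$ of the signs, let $D_Kg=\frac12(g|_{\eps_K=1}-g|_{\eps_K=-1})$. Since $s_J$ does not depend on $\eps_J$, we have for $J\ne K$
\[
\bE(\eps_J\eps_Ks_Js_K)=\bE(D_Ks_J\cdot D_Js_K)\le\tfrac12\bE(D_Ks_J)^2+\tfrac12\bE(D_Js_K)^2.
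\]
For fixed $t$, the function $s(t)$ is monotone in each $\eps_K$. Thus $D_Ks(t)$ takes values either in $\{0,1\}$ or in $\{0,-1\}$, and
\[
\bE(D_Ks(t))^2=|\bE D_Ks(t)|=|\bE\eps_Ks(t)|.
\]
By Bessel's inequality, the sum of these numbers over $K$ is at most $2^{n/2}$. Consequently,
\[
\bE Y^2\le\sum_J\bE s_J^2+\sum_J2^{-n}\int_J\sum_K\bE(D_Ks(t))^2\,dt\le2^{-n}+2^{-n/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm (ii)}$\Rightarrow${\rm (iii)}]
We may assume that $x=\mu(x)\ne0$. Then $Sx(t)\to\infty$ as $t\to0$. Put $t_{-1}=t_0=1$, and choose $t_1,t_2,\ldots>0$ successively so that
\[
t_{i+1}\le\frac{t_i}2,\qquad\int_0^{t_{i+1}}x\,dm\le\frac{t_i}4\|x\|_1,\qquad Sx(t_{i+1})\ge4Sx(t_i),\quad i\ge0.
\]
For $j\ge0$, let $y_j(s)=\min\{x(t_{j-1}s),x(t_{j+2})\}$, $0<s<1$. If $t_{j+1}<\tau\le t_j$, then
\[
Sx(\tau)-Sy_j(\tau/t_{j-1})\le\frac1{t_{j+1}}\int_0^{t_{j+2}}x\,dm+\int_{t_{j-1}}^1\frac{x(s)}s\,ds.
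\]
The first term is at most $Sx(1)/4$. The second vanishes for $j\le1$, and for $j\ge2$ it is at most $Sx(t_{j-1})\le Sx(t_j)/4$. Hence
\begin{equation}\label{piece}
Sy_j(\tau/t_{j-1})\ge\tfrac12Sx(\tau),\quad t_{j+1}<\tau\le t_j.
\end{equation}

Since $\sum_{j\ge0}t_{j-1}\le3$, there are disjoint sets $A_j\subset A$ with $m(A_j)=t_{j-1}m(A)/4$. Let $\Theta_j$ be the finite set of powers of $\frac12$ in $(t_{j+1},t_j]$. Apply Lemma \ref{finite} to $A_j$, $y_j$ and the points $\tau/t_{j-1}$, $\tau\in\Theta_j$. By \eqref{piece}, we obtain a level $n_j$, a bounded function $g_j$ supported in $A_j$, and sets $G_\tau\subset A_j$, $\tau\in\Theta_j$, such that
\[
\mu(g_j)=\sigma_{m(A_j)/2}\,y_j,\qquad m(G_\tau)\ge\frac{\tau m(A)}{20},\qquad|T_{n_j}g_j|\ge\frac{b_0}{16}Sx(\tau)\ \text{ on }G_\tau.
\]
The level $n_j$ can be taken so large that $\sum_{\tau\in\Theta_j}8\cdot2^{-n_j/2}m(G_\tau)^{-2}\le2^{-j-2}$. Let $\eps_j$ be independent random signs of levels $n_j$, and set $f=\sum_j\eps_jg_j$.

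We check the upper bound for $\mu(f)$. Let $\beta>0$ and $D=m\{x>\beta\}$. The set $\{y_j>\beta\}$ is empty unless $t_{j+2}\le D$. Therefore
\[
m\{|f|>\beta\}\le\frac{m(A)}8\sum_{j:\,t_{j+2}\le D}\min\{D,t_{j-1}\}\le\frac58\,m(A)D.
\]
Indeed, the first three terms of the sum are at most $D$ each, and the others add up to at most $2D$. Thus $\mu(f)\le\sigma_{m(A)}x$, and in particular $f\in E$.

By order continuity, $Tf\in L_0$ depends continuously on the signs, so the events considered next are measurable. Fix $j$ and condition on all $\eps_i$ with $i\ne j$. Apply Lemma \ref{signs} to $g_j$, to $z=T(f-\eps_jg_j)$ and to each $G_\tau$, $\tau\in\Theta_j$. The total probability of failure, over all $j$ and $\tau$, is at most $\frac12$. Hence there is a realization of $f$ for which
\[
m\{t\in A:\ |Tf(t)|\ge\tfrac1{16}b_0Sx(\tau)\}\ge\tfrac1{80}\tau m(A),\quad\tau=1,\tfrac12,\tfrac14,\dots.
\]
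Given $0<s<1$, choose such a $\tau$ with $\tau/2\le s<\tau$. Then $Sx(\tau)\ge Sx(s)/2$, and so
\[
\mu(sm(A)/80;\chi_ATf)\ge b_0Sx(s)/32.
\]
This proves (iii) with $c=\min\{1/80,b_0/32\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm (iii)}$\Rightarrow${\rm (i)}]
Suppose that (iii) holds and that $T$ has a diagonal $d$. Shrinking $B$, assume that $|d|\le K$ on $B$. Since $S1(\tau)=1+\log(1/\tau)$, we can fix $\tau\in(0,1)$ with $c\,S1(\tau)>K+1$.

For each $J\in\cD_n$ with $m(J\cap B)>0$, apply (iii) to $A=J\cap B$ and $x=1$. We get $f_J$ supported in $J\cap B$ such that $|f_J|\le1$, and such that $|Tf_J|>K+1$ on a subset of $J\cap B$ of measure at least $c\tau m(J\cap B)$. For $v_n=\sum_Jf_J$, it follows that
\[
m\{|T_nv_n-dv_n|>1\}\ge c\tau m(B)\quad\text{for all }n.
\]
This contradicts the definition of $d$.
\end{proof}

\section{Applications to operators and Banach spaces}

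\subsection{The sharp lower bound for the norm}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that $\|T\|_{L_2\to L_2}\le1$ and $\rho_2(T)>0$. Put $K=\|T\|_{L_p\to L_p}$ and fix $0<b_0<\rho_2(T)$. Use Proposition \ref{osc} with $r=2$. By \eqref{blower}, the set $B=\{b\ge b_0\}$ has positive measure.

Given $\delta>0$, choose $A\subset B$ of positive measure on which $a$ and $b$ are within $\delta$ of constants $a_1$ and $b_1\ge b_0$. Take $h$ and $f_n$ as in Proposition \ref{conj}. On $A$ we have $T_nf_n=af_n+bU_nf_n$. Also, $\|T_nf_n\|_p\le K\|f_n\|_p$ and $\|U_nf_n\|_p\le(K+1)b_0^{-1}\|f_n\|_p$. Fatou's lemma gives
\[
\|a_1h+b_1\tilde h\|_p\le(K+C\delta)\|h\|_p,\qquad C=1+(K+1)/b_0.
\]
Replacing $h(\theta)$ by $h(-\theta)$, we get the same bound for $a_1h-b_1\tilde h$. Subtracting and letting $\delta\to0$, we obtain $b_0\|\tilde h\|_p\le K\|h\|_p$. By density, this holds for all $h\in L_p(\bT)$ of mean zero.

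Now take the boundary values of $\im\big(\frac{1+z}{1-z}\big)^\gamma$ for $h$. As $\gamma\uparrow1/p$, the ratio $\|\tilde h\|_p/\|h\|_p$ tends to $\cot(\pi/2p)$. Letting $b_0\uparrow\rho_2(T)$ proves the inequality.

The operator $Hh=\tilde h$ has norm $\cot(\pi/2p)$ on $L_p$, by Pichorides' theorem \cite{Pich}. So it remains to see that $\rho_2(H)\ge1$. Let $v_k(t)=\sgn\cos2\pi kt$. For each interval $J$, dominated convergence shows that $\chi_{J^c}H(\chi_Jv_k)\to0$ in $L_2$ as $k\to\infty$. Hence $\|H_nv_k-Hv_k\|_2\to0$ for fixed $n$. Since $Hv_k(t)=Hv_1(kt)$, we have $\|Hv_k\|_2=1$ and $v_kHv_k\to\langle Hv_1,v_1\rangle=0$ weakly. Therefore $\|H_nv_k-dv_k\|_2^2\to1+\|d\|_2^2$ for every $d\in L_\infty$.
\end{proof}

\subsection{Necessity of the UMD property}
We use Garling's theorem \cite{Garling}. Let $W,W'$ be independent Brownian motions. A Banach space $X$ is UMD if the $L_p$-norms of $\int\varphi\,dW$ and $\int\varphi\,dW'$ are uniformly equivalent for all elementary $X$-valued processes $\varphi$ adapted to $W$.

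\begin{proof}[Proof of Theorem \ref{umd}]
Construct $B$ and $U_n$ as in the proof of (i)$\Rightarrow$(ii), and take $A=B$. By \eqref{average}, there is $K$ such that $\|U_nf\|_{L_p(X)}\le K\|f\|_{L_p(X)}$ for all $n$ and all bounded $f$ supported in $B$ with finite-dimensional range. Hence every attainable pair with values in a finite-dimensional subspace $X_0\subset X$ satisfies $\|\Upsilon\|_p\le K\|\Xi\|_p$.

Put $\gamma_k^M=M^{-1/2}\sum_{i=(k-1)M+1}^{kM}\zeta_i$. Apply the central limit theorem conditionally on $t$. By \eqref{iso}, the vector $(\gamma_1^M,\dots,\gamma_N^M)$ tends in distribution to $(\gamma_1,\dots,\gamma_N)$, where all the real and imaginary parts are independent standard Gaussian variables.

Let $\varphi_k:\bC^{k-1}\to X_0$ be bounded and continuous. By Lemma \ref{transfer}, the sums
\[
\sum_k\varphi_k(\gamma_1^M,\dots,\gamma_{k-1}^M)\re\gamma_k^M,\qquad\sum_k\varphi_k(\gamma_1^M,\dots,\gamma_{k-1}^M)\im\gamma_k^M
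\]
form an attainable pair. The first sum is bounded in every $L_q$, uniformly in $M$, by Khintchine's inequality. The closure property gives
\[
\Big\|\sum_k\varphi_k(\gamma_1,\dots,\gamma_{k-1})\im\gamma_k\Big\|_p\le K\Big\|\sum_k\varphi_k(\gamma_1,\dots,\gamma_{k-1})\re\gamma_k\Big\|_p.
\]
The $\varphi_k$ may depend on both the real and the imaginary parts. Interchanging these parts, we obtain the reverse inequality with the same $K$.

Every elementary process adapted to $W$ can be approximated by step processes whose values are bounded continuous functions of finitely many earlier increments of $W$. So the hypothesis of Garling's theorem holds.
\end{proof}

\subsection{Fourier multipliers and orthonormal systems}\label{examples}
Let $\lambda\in\ell_\infty(\mathbb Z)$ satisfy $\lambda_{-k}=\overline{\lambda_k}$, and let $T^\lambda$ be the corresponding Fourier multiplier on $L_2(\bT)$. Put $\kappa_N=(2N+1)^{-1}\chi_{[-N,N]}$. Following Lorentz \cite{Lorentz}, we call $\lambda$ \emph{almost convergent} if $\kappa_N*\lambda$ tends uniformly to a constant. By Wiener's lemma, the Fourier coefficients of a measure have this property.

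\begin{proposition}\label{mult}
The operator $T^\lambda$ is locally scalar if and only if $\lambda$ is almost convergent.
\end{proposition}

\begin{proof}
Suppose that $T^\lambda$ has a diagonal $d$. Since the $T_n^\lambda$ are uniformly bounded on $L_2$, we have $d\in L_2$ and $\|T_n^\lambda-M_d\|_{L_\infty\to L_1}\to0$. Testing on $e_j(t)=e^{2\pi ijt}$, we find that
\[
\langle T_n^\lambda e_j,e_j\rangle=(\alpha_n*\lambda)_j\longrightarrow\int d\,dm\quad\text{uniformly in }j,
\]
where $\alpha_n(k)=2^n|\widehat\chi_{[0,2^{-n}]}(k)|^2$. Each $\alpha_n$ is a probability sequence. So for fixed $n$, we have $\kappa_N*\alpha_n-\kappa_N\to0$ in $\ell_1$ as $N\to\infty$. It follows that $\kappa_N*\lambda\to\int d\,dm$ uniformly.

Conversely, let $\kappa_N*\lambda$ tend uniformly to a constant $d$. Take a smooth $\psi$ supported in $(-2,2)$ and equal to $1$ near $[-1,1]$. For $n\ge2$, multiplying the convolution kernel of $T^\lambda$ by $\psi(2^nt)$ does not change $T_n^\lambda$. The new symbol is $\beta_n*\lambda$, where $\beta_n(k)=2^{-n}\widehat\psi(2^{-n}k)$. The sequences $\beta_n$ have sum $1$ and are bounded in $\ell_1$. For fixed $N$, we have $\beta_n*\kappa_N-\beta_n\to0$ in $\ell_1$ as $n\to\infty$. Therefore
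\[
\|T_n^\lambda-M_d\|_{L_2\to L_2}\le\|\beta_n*\lambda-d\|_\infty\to0.\qedhere
\]
\end{proof}

Thus every symbol which is not almost convergent gives the lower estimate (iii), and its boundedness on $L_p(\bT;X)$ forces $X$ to be UMD.

The next statement is a distributional form of Olevskii's principle that the Haar system is extremal among complete orthonormal systems \cite{Ol}. The gliding hump in its proof is standard in that theory.

\begin{proposition}\label{ons}
Let $(\phi_i)$ be a complete orthonormal system in $L_2$. There is $\Lambda\subset\mathbb N$ such that the orthogonal projection $P$ onto the closed span of $\{\phi_i:i\in\Lambda\}$ is not locally scalar. In particular, for some $c>0$ and every $x\in L_2$, there is $f$ with
\[
\mu(f)\le\mu(x)\quad\text{and}\quad\mu(Pf)\ge c\,\sigma_cS\mu(x).
\]
\end{proposition}

\begin{proof}
The Rademacher functions $r_k$ satisfy $r_k\chi_J\to0$ weakly for each $J$. So we can choose indices $k_n$ and consecutive finite blocks $\Lambda_n\subset\mathbb N$ such that each $r_{k_n}\chi_J$, $J\in\cD_n$, is within $4^{-n}$ of the span of $\{\phi_i:i\in\Lambda_n\}$. Let $\Lambda=\bigcup_n\Lambda_{2n}$. Then $\|P_nr_{k_n}-r_{k_n}\|_2\le2^{-n}$ for even $n$, and $\|P_nr_{k_n}\|_2\le2^{-n}$ for odd $n$. A diagonal of $P$ would have to equal both $1$ and $0$. The last assertion follows from Theorem \ref{main}.
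\end{proof}

\subsection{Optimal range and narrow operators}
The optimal symmetric quasi-Banach range of $S$ on $E$ is the space
\[
\mathcal S_E=\{x:\ \mu(x)\le S\mu(y)\text{ for some }y\in E\},
\]
see \cite[Section 4.1]{AHPSZ}.

\begin{corollary}\label{range}
Let $E\subset L_1$ and $F$ be symmetric quasi-Banach function spaces. Let $T:E\to L_0$ be order continuous and not locally scalar. If $T$ is bounded from $E$ into $F$, then so is $S$. If $T$ satisfies \eqref{upper}, then its optimal symmetric quasi-Banach range on $E$ is $\mathcal S_E$.
\end{corollary}

\begin{proof}
Use (iii) with $A=B$. Since $\mu(Sx)\le S\mu(x)$ and dilations are bounded on $F$, we get $Sx\in F$ and
\[
\|Sx\|_F\le C\|Tf\|_F\le C\|T\|\,\|x\|_E.
\]
The second assertion follows from the first one and \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{narrow}]
The implication (1)$\Rightarrow$(2) is proved in \cite[Section 4.4]{AHPSZ}, and (2)$\Rightarrow$(3) is trivial. Since $E$ is separable, every bounded operator from $E$ into $F$ is order continuous. So (4)$\Rightarrow$(1) follows from Corollary \ref{range}.

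To prove (3)$\Rightarrow$(4), suppose that every bounded $T:E\to F$ is locally scalar. The map $T\mapsto d(T)$ is linear. By \eqref{sym},
\[
\|d(T)\|_0\le2\sup_{|v|\le1}\|Tv\|_0,
\]
so this map is continuous from the operator quasi-norm to $L_0$.

Let $T$ be narrow. For $J\in\cD_n$, choose $v_J$ with $|v_J|=\chi_J$ and $\|Tv_J\|_0\le4^{-n}$. The signs $v_n=\sum_{J\in\cD_n}v_J$ satisfy $\|T_nv_n\|_0\le2^{-n}$, and hence $d(T)=0$. Thus $d$ vanishes on the closed linear span of the narrow operators. The inclusion has diagonal $1$, so (3) fails.

Finally, let $E$ be a separable symmetric Banach space without an unconditional basis. Then $S$ is unbounded on $E$, since otherwise the Haar system would be such a basis (see \cite[Section 2.c]{LT} and \cite[Chapter 3]{BSh}). By the above, every operator on $E$ is locally scalar, and $d(\id-N)=1$. So the functions $g_n=(\id-N)_n1$ tend to $1$ in measure. By \eqref{average}, $\|g_n\|_E\le\|\id-N\|\,\|1\|_E$.

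For each $\delta>0$ and large $n$, we have $|g_n|\ge1-\delta$ outside a set of measure at most $\delta$. Order continuity of the norm gives $\liminf_n\|g_n\|_E\ge\|1\|_E$. Hence $\|\id-N\|\ge1$.
\end{proof}

\end{document}
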